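\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\swapnumbers
\numberwithin{equation}{section}
\makeatletter\let\c@subsection\c@equation\makeatother
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ol}{\overline}
\newcommand{\icat}{\mathrm{Cat}_\infty}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Jep}{\mathrm{Jep}}
\newcommand{\Am}{\mathrm{Am}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Psh}{PSh}
\DeclareMathOperator{\Map}{Map}
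\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\el}{el}

\title{Generating colimits in $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which classes of colimits, together with splittings of idempotents, generate all colimits, all $\lambda$-small colimits, or pushouts. This gives the list of maximal regular classes containing the walking idempotent. We then calculate the regular closure of pushouts together with any class of categories with finite nerve, in terms of the unstable and stable homotopy theory of the nerves, and prove a parallel formula for infinite shapes.
\end{abstract}

\maketitle

\section{Introduction}

An $\infty$-category is cocomplete as soon as it has coproducts and pushouts, or finite colimits and filtered colimits, or finite coproducts and sifted colimits. Such facts are statements about the \emph{regular closure} $\ol\F$ of a class $\F$ of small $\infty$-categories, which consists of the shapes whose colimits can be built from $\F$-colimits. Rezk introduced regular closures, proved that they classify free colimit completions, and posed the problem of calculating them \cite[\S1 and 11.11]{Rez22}.

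We take up two questions. Which classes generate all colimits? And what does a given class generate? We settle the first for idempotent complete $\infty$-categories, and the second for large families of classes which generate pushouts. In the cases we treat, the answers follow one pattern.
\begin{quote}
\emph{Up to retracts, whether $\F$ generates pushouts is a matter of elementary combinatorics. What it then generates is a matter of size and homotopy type.}
\end{quote}

The results are as follows.
\begin{itemize}
\item Every idempotent complete $\infty$-category with $\F$-colimits is cocomplete if and only if $\F$ contains
\begin{enumerate}
\item[(a)] the empty category,
\item[(b)] a member with two objects which do not map to a common object,
\item[(c)] a member with a span which does not extend to a commutative square, and
\item[(d)] for each infinite regular cardinal $\kappa$, a member with an unbounded functor to $\kappa$.
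\end{enumerate}
The same criterion holds for ordinary categories \eqref{thm:completeness}. Each way of failing it defines a maximal proper regular class, and no other maximal one contains the walking idempotent \eqref{cor:maximal}.

\item There are similar criteria, for arbitrary $\F$, for generating pushouts \eqref{thm:pushouts} and for generating $\lambda$-small colimits \eqref{cor:lambda-complete}.

\item If $J$ is an ordinary category, then coproducts and $J$-colimits generate all colimits if and only if $J$ has a span as in (c). Here no hypothesis on idempotents is needed \eqref{thm:dichotomy}.

\item Let $\F$ consist of the shape for pushouts and any categories with finite nerve, such as finite posets. Then $C\in\ol\F$ if and only if
\begin{enumerate}
\item[(i)] $C$ receives a cofinal map from a finite simplicial set,
\item[(ii)] the space $|C|$ becomes contractible on nullifying the spaces $|J|$ for $J\in\F$, and
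\item[(iii)] the reduced suspension spectrum of $|C|$ lies in the triangulated category generated, without retracts, by those of the spaces $|J|$.
\end{enumerate}
This is \eqref{thm:finite}. In particular, pushouts alone generate all finite weakly contractible colimits \eqref{ex:pare}. Along the way we confirm Rezk's expectation that the finite $\infty$-categories cofinally generate their regular closure \eqref{prop:cofinally-finite}.

\item For classes of infinite shapes which generate pushouts and are uniform in size, there is a similar formula in which (iii) disappears \eqref{thm:infinite}, \eqref{cor:unbounded}.
\end{itemize}

For ordinary and enriched categories, the closure of a class of colimits goes back to Albert and Kelly \cite{AK88}. The closest earlier calculation is Par\'e's determination of the limits which can be built from pullbacks in ordinary categories \cite{Par90}. The criterion (a)--(d) is modelled on Post's criterion for a set of Boolean operations to be functionally complete \cite{Pos41}; we know of no earlier result of this kind for colimits. Conditions (b) and (c) negate the joint embedding and amalgamation properties of model theory, which Chen \cite{Che16} relates to diagram shapes in a different way.

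Three ingredients are not new, though we prove them in the form we need. The finiteness criterion \eqref{prop:wall} is a version of Lurie's generalization of Wall's obstruction \cite{Wal65}, for which see Ramzi's notes \cite{Ram}. Lemma \eqref{lemma:fibers} belongs to Rezk's theory of distilled $\infty$-categories \cite{Rez}. The mapping torus argument in \eqref{lemma:idem} is Mather's \cite{Mat65}.

After the preliminaries of \S\ref{sec:basic}, we describe the maximal classes in \S\ref{sec:four} and prove the generation criteria in \S\ref{sec:generating} and \S\ref{sec:one-shape}. In \S\ref{sec:cocones} we show how homotopy theory produces cocones in an $\infty$-category with pushouts. This is applied to finite shapes in \S\ref{sec:finite} and to infinite shapes in \S\ref{sec:infinite}. Examples, and the limits of our results, are discussed in \S\ref{sec:examples}. The appendix \S\ref{sec:appendix} proves the finiteness criterion.

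\section{Basic notions}\label{sec:basic}

\subsection{Conventions}
We write $\Spc$ for the $\infty$-category of spaces, $\rho\colon C\to\Psh(C)$ for the Yoneda functor, $1$ for the terminal presheaf, and $|C|$ for the groupoid completion of $C$. All shapes are small, and full subcategories are closed under equivalence. The letters $\kappa$ and $\lambda$ denote infinite regular cardinals. An $\infty$-category is \textbf{$\lambda$-small} if it is presented by a simplicial set with fewer than $\lambda$ nondegenerate simplices, and \textbf{finite} if it is $\omega$-small.

We write $2$ for the discrete category with two objects, and $\Lambda$ for the poset $(a\leftarrow 0\to b)$. Thus a presheaf on $\Lambda$ is a cospan $X_a\to X_0\leftarrow X_b$. Two objects have a \textbf{common target} if some object receives a map from both. For $W\colon J\to\Spc$, we write $\el(W)\to J$ for the associated left fibration. For a space $M$, we write $M\otimes X$ for the colimit of the constant $M$-diagram at $X$, and $SM$ for the cofiber of $M_+\to S^0$. So $S\varnothing=S^0$, and otherwise $SM$ is a suspension of $M$.

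\subsection{Regular closure}\label{regular}
Let $\Psh^\F(C)\subseteq\Psh(C)$ be generated by the representables under $\F$-colimits. The \textbf{regular closure} $\ol\F$ is the class of $C$ with $1\in\Psh^\F(C)$, and $\F$ is \textbf{regular} if $\F=\ol\F$. We use the following facts from \cite{Rez22} freely.
\begin{enumerate}
\item An $\infty$-category with $\F$-colimits has $\ol\F$-colimits. A full subcategory of a cocomplete $\infty$-category which is stable under $\F$-colimits is stable under $\ol\F$-colimits. Conversely, $J\in\ol\F$ if every $\Psh^\F(C)$ is stable under $J$-colimits \cite[4.3--4.5]{Rez22}.
\item Given any collection of full subcategories of cocomplete $\infty$-categories, the shapes under which all of them are stable form a regular class \cite[9.1]{Rez22}.
\item A functor $p\colon C\to D$ is cofinal if and only if $\colim\rho p\simeq1$. In that case $C\in\ol\F$ implies $D\in\ol\F$. The functor $C\to|C|$ is cofinal \cite[7.2, 7.3, 8.1]{Rez22}.
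\item If $\F$ is a set, then $\Psh^\F(C)$ is essentially small \cite[3.5]{Rez22}.
\end{enumerate}
Two further facts follow from (1).
\begin{enumerate}
\item[(5)] If a cocartesian fibration $E\to J$ has base and fibers in $\ol\F$, then $E\in\ol\F$. Indeed, an $E$-colimit is a $J$-colimit of colimits over the fibers.
\item[(6)] A regular class containing $\Lambda$ and all sets of cardinality less than $\lambda$ contains all $\lambda$-small $\infty$-categories, by \cite[4.4.2.6--7]{Lur09}.
\end{enumerate}

\subsection{Thick classes}
Let $\Idem$ be the walking idempotent. A full subcategory of a cocomplete $\infty$-category is stable under $\Idem$-colimits exactly when it is closed under retracts \cite[4.4.5]{Lur09}. Call a regular class \textbf{thick} if it contains $\Idem$, and define the \textbf{thick closure} by $\F^\natural=\ol{\F\cup\{\Idem\}}$. To put a shape in a thick class, it is enough to find a cocone.

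\begin{lemma}\label{lemma:cocone}
If $\K$ is thick and there is a map $1\to X$ with $X\in\Psh^\K(C)$, then $C\in\K$.
\end{lemma}
\begin{proof}
Such a map exhibits $1$ as a retract of $X$.
\end{proof}

\subsection{Acyclic spaces}
A space $Z$ is \textbf{$\F$-null} if $Z\to\Map(|J|,Z)$ is an equivalence for every $J\in\F$. A space $X$ is \textbf{$\F$-acyclic} if $Z\to\Map(X,Z)$ is an equivalence for every $\F$-null $Z$. When $\F$ is a set, this says that the nullification of $X$ at the spaces $|J|$ is contractible \cite{Bou94,DF96}.

\begin{lemma}\label{lemma:necessary}
If $C\in\F^\natural$, then $|C|$ is $\F$-acyclic. If in addition the members of $\F$ are $\lambda$-small, then $1\in\Psh(C)$ is $\lambda$-compact.
\end{lemma}
\begin{proof}
For a diagram $X$ of acyclic spaces indexed by $J\in\F$, and a null space $Z$, we have
\[
\Map(\colim_JX,Z)\simeq\lim\nolimits_{J^\op}Z\simeq\Map(|J|,Z)\simeq Z.
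\]
So acyclic spaces are stable under $\F$-colimits. They include the point and are closed under retracts, so they include $|C|=\colim_C*$. The second claim holds because $\lambda$-compact objects are stable under $\lambda$-small colimits and retracts.
\end{proof}

\section{Four kinds of regular class}\label{sec:four}

Consider the following classes of small $\infty$-categories.
\begin{itemize}
\item $\Ne$ consists of the nonempty ones.
\item $\Jep$ consists of those in which any two objects have a common target. It includes $\varnothing$.
\item $\Am$ consists of those in which every span extends to a commutative square. Equivalently, all coslices lie in $\Jep$.
\item $\Bd_\kappa$ consists of those from which every functor to the ordered set $\kappa$ has bounded image.
\end{itemize}
Call a presheaf $X$ on $\Lambda$ \textbf{separated} if $\pi_0X_a$ and $\pi_0X_b$ have disjoint images in $\pi_0X_0$. Since $\Map(1,X)\simeq X_a\times_{X_0}X_b$, this says that there is no map $1\to X$.

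\begin{lemma}\label{lemma:separated}
Let $X$ be a $J$-diagram of separated presheaves, and let $W=\pi_0X_0\colon J\to\Set$. If every component of $\el(W)$ lies in $\Jep$, then $\colim X$ is separated.
\end{lemma}
\begin{proof}
The images of $\pi_0X_a$ and $\pi_0X_b$ are disjoint subfunctors of $W$. An element of the first and an element of the second can have no common target in $\el(W)$. So they lie in different components, and $\pi_0|\el(W)|=\pi_0\colim X_0$.
\end{proof}

\begin{prop}\label{prop:four}
The classes $\Ne$, $\Jep$, $\Am$ and $\Bd_\kappa$ are thick regular classes. They consist, respectively, of the shapes under which the following full subcategories are stable:
\begin{enumerate}
\item[(a)] the nonempty spaces in $\Spc$;
\item[(b)] the pairs in $\Spc\times\Spc$ with at least one empty entry;
\item[(c)] the separated presheaves in $\Psh(\Lambda)$;
\item[(d)] the families $(X_\alpha)_{\alpha<\kappa}$ of spaces with $X_\alpha=\varnothing$ for all large $\alpha$.
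\end{enumerate}
\end{prop}
\begin{proof}
Each subcategory is closed under retracts, so it suffices to prove the second statement. Case (a) is clear.

(b) If $j$ and $k$ have no common target, then $(\Map(j,-),\Map(k,-))$ is a diagram in the subcategory with colimit $(*,*)$. Conversely, if a diagram $(X,Y)$ in the subcategory has its colimit outside it, then $X(j)$ and $Y(k)$ are nonempty for some $j$ and $k$. These have no common target.

(c) If a span $j_a\leftarrow j_0\to j_b$ does not extend to a square, then
\[
\Map(j_a,-)\to\Map(j_0,-)\leftarrow\Map(j_b,-)
\]
is a diagram of separated presheaves with colimit $1$. Conversely, let $J\in\Am$ and $W\colon J\to\Set$. The coslices of $\el(W)$ are coslices of $J$, so $\el(W)\in\Am$. Having a common target is therefore a transitive relation on its objects, so its components lie in $\Jep$. Now apply \eqref{lemma:separated}.

(d) A $J$-diagram in the subcategory determines a functor $J\to\kappa$, which records the least index from which the family is empty. If this functor is bounded, the colimit lies in the subcategory. Conversely, given an unbounded $f\colon J\to\kappa$, put $X(j)_\alpha=*$ for $\alpha\le f(j)$ and $X(j)_\alpha=\varnothing$ otherwise. Every entry of $\colim X$ is nonempty.
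\end{proof}

We write $\sigma(\F)$ for the least $\kappa$ with $\F\subseteq\Bd_\kappa$, and put $\sigma(\F)=\infty$ if there is none. By \eqref{prop:four}, $\sigma(\F)=\sigma(\ol\F)=\sigma(\F^\natural)$.

\section{Generating coproducts and pushouts}\label{sec:generating}

\begin{lemma}\label{lemma:build}
Let $\K$ be a thick regular class.
\begin{enumerate}
\item If some $J\in\K$ has at least two components, then $2\in\K$.
\item If some $J\in\K$ has a component which is not in $\Jep$, then $\Lambda\in\K$.
\item If $2\in\K$, then $\K$ contains every nonempty set of cardinality less than $\sigma(\K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part uses \eqref{lemma:cocone}.

(1) For a surjection $f\colon J\to2$, both values of $\colim\rho f$ are nonempty.

(2) Choose $j_a,j_b$ in the same component with no common target. Let $J_a$ and $J_b$ be the full subcategories of objects receiving a map from $j_a$ and from $j_b$, respectively. They are disjoint, and no arrow leaves either of them. So there is a functor $f\colon J\to\Lambda$ sending $J_a$ to $a$, $J_b$ to $b$, and all other objects to $0$. The presheaf $\colim\rho f$ is $|J_a|\to|J|\leftarrow|J_b|$, which is not separated.

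(3) Suppose that some nonempty set is not in $\K$, and let $\kappa$ be the least cardinality of such a set. Since $2\in\K$ and coproducts can be iterated, $\kappa$ is infinite and regular. If $\kappa<\sigma(\K)$, choose $J\in\K$ and an unbounded $f\colon J\to\kappa$. In presheaves on the \emph{set} $\kappa$, the diagram $j\mapsto\coprod_{\alpha\le f(j)}\rho(\alpha)$ takes values in $\Psh^\K$. All values of its colimit are nonempty. So the set $\kappa$ lies in $\K$, a contradiction.
\end{proof}

\begin{thm}\label{thm:pushouts}
Let $\F$ be any class. Then $\Lambda\in\F^\natural$ if and only if both of the following hold.
\begin{enumerate}
\item $\F\not\subseteq\Jep$.
\item There are $J\in\F$ and $W\colon J\to\Set$, with all values of cardinality less than $\sigma(\F)$, such that some component of $\el(W)$ is not in $\Jep$.
\end{enumerate}
If $\sigma(\F)=\infty$, then \textup{(2)} is equivalent to $\F\not\subseteq\Am$.
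\end{thm}
\begin{proof}
Write $\sigma=\sigma(\F)$, and assume (1) and (2). If some member outside $\Jep$ is connected, apply \eqref{lemma:build}(2). Otherwise some member has two components, so $\F^\natural$ contains all nonempty sets of cardinality less than $\sigma$. By \eqref{regular}(5) it contains $\el(W\amalg*)=\el(W)\amalg J$, and \eqref{lemma:build}(2) applies again.

If (1) fails, then $\F^\natural\subseteq\Jep$, while $\Lambda\notin\Jep$. Suppose that (2) fails. Let $N\subseteq\Psh(\Lambda)$ consist of the separated $X$ such that $\pi_0X_0$ has cardinality less than $\sigma$. It contains the representables, is closed under retracts, and omits $1$. So it is enough to show that $N$ is stable under $\F$-colimits.

Let $X\colon J\to N$ with $J\in\F$, and put $W=\pi_0X_0$. The colimit of $X$ is separated by \eqref{lemma:separated}. If $\sigma<\infty$ and the set $\pi_0\colim W$ had at least $\sigma$ elements, we could choose a surjection from it to $\sigma$. Sending $j$ to the supremum of the image of $W(j)$ would give an unbounded functor $J\to\sigma$, contrary to $J\in\Bd_\sigma$. Hence $\colim X\in N$.

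Finally, we saw in the proof of \eqref{prop:four} that (2) fails if $\F\subseteq\Am$. If a span $j_a\leftarrow j_0\to j_b$ in $J$ does not extend to a square, take $W=\pi_0\Map(j_0,-)$. Then $\el(W)$ is connected, and the two legs are objects of it with no common target.
\end{proof}

\begin{cor}\label{cor:lambda-complete}
The class $\F^\natural$ contains all $\lambda$-small $\infty$-categories if and only if $\varnothing\in\F$, $\sigma(\F)\ge\lambda$, and $\F$ satisfies \textup{(1)} and \textup{(2)} of \eqref{thm:pushouts}.
\end{cor}
\begin{proof}
Necessity follows from \eqref{prop:four} and \eqref{thm:pushouts}, since the ordered set $\kappa$ is not in $\Bd_\kappa$. For sufficiency, $\varnothing$ and $\Lambda$ generate $2$. Now use \eqref{lemma:build}(3) and \eqref{regular}(6).
\end{proof}

\begin{thm}[Completeness theorem]\label{thm:completeness}
For any class $\F$, the following are equivalent.
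\begin{enumerate}
\item $\F^\natural=\icat$.
\item Every idempotent complete $\infty$-category with $\F$-colimits is cocomplete.
\item Every idempotent complete ordinary category with $\F$-colimits is cocomplete.
\item $\F$ is contained in none of $\Ne$, $\Jep$, $\Am$, or the classes $\Bd_\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). By \eqref{thm:pushouts} and \eqref{cor:lambda-complete}, (4) implies (1).

Suppose that $\F$ is contained in one of the classes listed in (4). Take the corresponding subcategory in \eqref{prop:four}, and restrict to its set-valued objects. Since the defining condition involves only $\pi_0$, this is an idempotent complete ordinary category with $\F$-colimits. It is not cocomplete: in case (a) there is no initial object, and in the other cases the Yoneda diagram of $2$, of $\Lambda$, or of the set $\kappa$ has no cocone. So (3) implies (4).
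\end{proof}

\begin{cor}\label{cor:maximal}
The classes $\Ne$, $\Jep$, $\Am$ and $\Bd_\kappa$ are distinct maximal proper regular classes. Every proper thick regular class is contained in one of them.
\end{cor}
\begin{proof}
The second claim is \eqref{thm:completeness}. Since a regular class containing a thick one is thick, it remains to see that the listed classes are pairwise incomparable. Each of the shapes $\varnothing$, $2$, $(\bullet\rightrightarrows\bullet)$ and the ordered set $\kappa$ lies in all but one of them. The exceptions are $\Ne$, $\Jep$, $\Am$ and $\Bd_\kappa$, respectively.
\end{proof}

\section{Coproducts and one other shape}\label{sec:one-shape}

The construction in \eqref{lemma:build}(2) produces a pushout only as a retract of something larger. For ordinary categories, and in the presence of coproducts, an Eilenberg swindle removes the excess.

\begin{thm}\label{thm:dichotomy}
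Let $J$ be a small ordinary category. Then $\ol{\Set\cup\{J\}}=\icat$ if and only if $J\notin\Am$.
\end{thm}
\begin{proof}
Necessity holds because $\Set\subseteq\Am$. Suppose that $J\notin\Am$, and let $\K=\ol{\Set\cup\{J\}}$ and $A=\Psh^\K(\Lambda)$. It suffices to show that $1\in A$.

The coslices of $J$ lie in $\K$ by \eqref{regular}(5). Replacing $J$ by one of them, we may assume that it has an initial object and two objects $j_a,j_b$ with no common target. Let $\mu$ be an infinite cardinal bounding the hom-sets of $J$. Define $J_a$, $J_b$ and $f\colon J\to\Lambda$ as in the proof of \eqref{lemma:build}(2), and put
\[
Q_a=|J_a|,\qquad Q_b=|J_b|,\qquad Q=Q_a\amalg Q_b.
\]
Thus $SQ\simeq SQ_a\vee SQ_b\vee S^1$.

Let $A_*$ consist of the pointed presheaves whose underlying presheaf is in $A$. It is nonempty, since $\colim\rho f$ is not separated. As $J$ is weakly contractible, $J$-colimits of pointed presheaves can be computed without base points.

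For a span $\mathbf Y$ of presheaves, let $\Theta(\mathbf Y)=\colim_J\mathbf Yf$. The functor $\Theta$ preserves colimits and the terminal object, and it takes spans in $A$ to objects of $A$. For pointed $Z$,
\[
\Theta(Z=Z\to1)\simeq SQ_b\wedge Z,\quad
\Theta(1\leftarrow Z=Z)\simeq SQ_a\wedge Z,\quad
\Theta(1\leftarrow Z\to1)\simeq SQ\wedge Z.
\]
Indeed, each of these $J$-diagrams is the quotient of the constant diagram at $Z$ by its part over $J_b$, $J_a$, or $J_a\amalg J_b$.

\emph{Step 1.} For pointed $U$, let $G(U)$ be the wedge of $\mu$ copies of $SQ\wedge U_+$. We claim that $\bigvee_iG(U_i)\in A_*$ for every nonempty family $(U_i)$ in $A_*$.

Let $Z\in A_*$ be the disjoint union of $\mu$ copies of each $U_i$, pointed in one summand. Consider the span
\[
\mathbf Y=(Z\leftarrow Z\amalg Z\amalg Z\to Z).
\]
The left map is the identity on the first summand, the right map is the identity on the third, and on all other summands the maps are constant at the base point. This span is obtained from $(1\leftarrow1\amalg Z\amalg1\to1)$ by attaching $(Z=Z\to1)$ at one of the two added points and $(1\leftarrow Z=Z)$ at the other. The two points become homotopic after applying $\Theta$, since both lie in the connected constant presheaf $\Theta(1\leftarrow1\amalg1\to1)\simeq SQ$. Therefore $A$ contains
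\[
\Theta(\mathbf Y)\simeq(SQ\wedge Z_+)\vee SQ\vee(SQ_b\wedge Z)\vee(SQ_a\wedge Z).
\]
The first term is $\bigvee_iG(U_i)$. Since $\Sigma Z_+\simeq\Sigma Z\vee S^1$, each of the other terms is a wedge summand of the first. An object equivalent to the wedge of $\mu$ copies of itself absorbs up to $\mu$ copies of any wedge summand. This proves the claim.

\emph{Step 2.} Choose $U_0\in A_*$, and put $U_{n+1}=G(U_n)$ and $U=\bigvee_{n\ge0}G(U_n)$. By Step 1 these all lie in $A_*$. The object $U$ is equivalent to the wedge of $\mu$ copies of itself. It has $\Sigma U$ as a wedge summand, because $\Sigma U_n$ is a wedge summand of $U_{n+1}$. So $U$ absorbs up to $\mu$ copies of $U$ or of $\Sigma U$.

Now consider the $J$-diagram
\[
D(j)=\bigl(S\Hom(j_a,j)\vee S\Hom(j_b,j)\bigr)\wedge U.
\]
For each $j$, one of the two hom-sets is empty and contributes $U$. The other contributes either $U$ or a wedge of at most $\mu$ copies of $\Sigma U$. Hence $D(j)\simeq U$ lies in $A$. Corepresentable functors have contractible colimit, as does the terminal functor on $J$. So $\colim D\simeq1$, and $1\in A$.
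\end{proof}

\section{Cocones in the presence of pushouts}\label{sec:cocones}

In the next two lemmas, $A$ is an essentially small $\infty$-category which has pushouts and whose coslices $A_{a/}$ are $\lambda$-filtered. For $\lambda=\omega$ the last condition is automatic, since the coslices have finite colimits.

\begin{lemma}\label{lemma:fibers}
Every fiber $A_x=A\times_{|A|}\{x\}$ is $\lambda$-filtered.
\end{lemma}
\begin{proof}
Write $E=A_x$. The projection $E\to A$ is the left fibration associated to $\Map_{|A|}(x,-)$. As $A\to|A|$ is cofinal, $E$ is weakly contractible. The coslices of $E$ are coslices of $A$, so they are $\lambda$-filtered. For each arrow $e\to e'$, the restriction $E_{e'/}\to E_{e/}$ has a left adjoint given by pushout, so it is cofinal.

Define
\[
H(e,d)=\colim_{y\in E_{e/}}\Map_E(d,y)\simeq|E_{e/}\times_EE_{d/}|.
\]
By cofinality, $H$ inverts arrows in its first variable, and by symmetry in its second. So $H(e,-)$ is constant, and its value is its colimit over $E^\op$. Interchanging colimits shows that this value is $|E_{e/}|\simeq*$.

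Fix $e\in E$, and let $p\colon K\to E$ be a $\lambda$-small diagram. In $\Spc$, $\lambda$-filtered colimits commute with $\lambda$-small limits \cite[5.3.3.3]{Lur09}. Hence
\[
\colim_{y\in E_{e/}}\ \lim\nolimits_{k\in K^\op}\Map_E(p(k),y)\simeq\lim\nolimits_{k\in K^\op}H(e,p(k))\simeq*.
\]
In particular, some $y$ is the vertex of a cocone on $p$.
\end{proof}

A \textbf{$\lambda$-small direct category} is an ordinary category whose nerve has fewer than $\lambda$ nondegenerate simplices, and whose objects can be well-ordered so that every non-identity arrow strictly increases the order. For $\lambda=\omega$ these are exactly the categories whose nerve is a finite simplicial set, since such a category has no cycle of non-identity arrows.

\begin{lemma}\label{lemma:null}
Let $J$ be a $\lambda$-small direct category. Then every map $|J|\to|A|$ is induced by a functor $J\to A$. If $A$ has $J$-colimits, then $|A|$ is $\{J\}$-null.
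\end{lemma}
\begin{proof}
We lift a given $g\colon J\to|A|$ to $A$ by induction along the well-ordering. The nerve of $J_{\le j}$ is obtained from that of $J_{<j}$ by a cobase change of $L\subseteq L^\rhd$, where $L$ is the nerve of $J_{<j}\times_JJ_{/j}$. This $L$ is $\lambda$-small. On the weakly contractible $L^\rhd$, the map $g$ is equivalent to a constant map, with value $x$ say. So extending the lift from $L$ to $L^\rhd$ amounts to finding a cocone on a diagram $L\to A_x$, which \eqref{lemma:fibers} provides. At limit stages we take unions.

Suppose that $A$ has $J$-colimits. If $J$ is empty, then $|A|$ is contractible. Otherwise, consider the join $J\star2$. It is again $\lambda$-small and direct, and $|J\star2|\simeq S|J|$. Moreover $A$ has $(J\star2)$-colimits, since these are pushouts under $J$-colimits.

Iterating, we see that every map $\Sigma^n|J|\to|A|$, for $n\ge0$, comes from a diagram in $A$ which has a cocone. It is therefore nullhomotopic. A pointed map which is freely nullhomotopic is nullhomotopic as a pointed map. So $\Map_*(|J|,|A|)$ is contractible for every base point of $|A|$, as required.
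\end{proof}

\begin{prop}\label{prop:section}
Let $\G$ be a class of $\lambda$-small direct categories. Let $A\subseteq\Psh(C)$ be an essentially small full subcategory which contains the representables, is stable under pushouts and $\G$-colimits, and has $\lambda$-filtered coslices. If $1$ is $\lambda$-compact and $|C|$ is $\G$-acyclic, then there is a map $1\to Y$ with $Y\in A$.
\end{prop}
\begin{proof}
The space $|A|$ is $\G$-null by \eqref{lemma:null}, so $|C|\to|A|$ is homotopic to a constant map. Hence $\rho\colon C\to A$ factors through some fiber $A_x$. This gives a map
\[
1\simeq\colim_C\rho\longrightarrow\colim\bigl(A_x\to\Psh(C)\bigr).
\]
The colimit on the right is $\lambda$-filtered by \eqref{lemma:fibers}, so the map factors through one of its terms.
\end{proof}

\section{Regular closures of finite shapes}\label{sec:finite}

Call $C$ \textbf{cofinally finite} if it receives a cofinal map from a finite simplicial set. We begin with the question raised in \cite[11.11]{Rez22}. Its answer is elementary, and may be known to experts.

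\begin{prop}\label{prop:cofinally-finite}
The regular closure of the class of finite $\infty$-categories consists exactly of the cofinally finite $\infty$-categories.
\end{prop}
\begin{proof}
By \eqref{regular}(3), it suffices to show that the presheaves $\colim\rho p$, for $p\colon K\to C$ with $K$ a finite simplicial set, are stable under finite colimits. They include the initial presheaf, so we need only treat pushouts.

Present $\Psh(C)$ by the contravariant model structure on simplicial sets over $C$, in which $p$ represents $\colim\rho p$ \cite[2.2.1.2, 5.1.1.1]{Lur09}. Let $X_1\leftarrow X_0\to X_2$ be a span, with each $X_i$ represented by a finite $K_i$. Form a fibrant replacement $K_i\subseteq\widetilde K_i$ by attaching right horns. Each $X_0\to X_i$ is represented by a map $K_0\to\widetilde K_i$ over $C$. Its image lies in a subcomplex $K_i'$ obtained from $K_i$ by finitely many of these attachments, and $K_i'$ still represents $X_i$. The double mapping cylinder of $K_1'\leftarrow K_0\to K_2'$ is finite and represents the pushout.
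\end{proof}

Write $\Sph[-]$ for $\Sigma^\infty_+$, applied to spaces or objectwise to presheaves. Write $\widetilde\Sph[C]$ for the fiber of $\Sph[|C|]\to\Sph$. A \textbf{triangulated subcategory} is a full subcategory which contains $0$ and is closed under shifts and cofibers; it need not be closed under retracts. Let $\mathcal T(\F)$ be the triangulated subcategory of spectra generated by the $\widetilde\Sph[J]$ for $J\in\F$.

\begin{thm}\label{thm:finite}
Let $\F$ be a class of ordinary categories with finite nerve, and suppose that $\Lambda\in\ol\F$.
\begin{enumerate}
\item $C\in\F^\natural$ if and only if $1\in\Psh(C)$ is compact and $|C|$ is $\F$-acyclic.
\item $C\in\ol\F$ if and only if $C$ is cofinally finite, $|C|$ is $\F$-acyclic, and $\widetilde\Sph[C]\in\mathcal T(\F)$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $A=\Psh^\F(C)$. It is essentially small and consists of compact objects. Part (1) follows from \eqref{lemma:necessary}, \eqref{prop:section} and \eqref{lemma:cocone}.

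In (2), the first two conditions are necessary by \eqref{prop:cofinally-finite} and \eqref{lemma:necessary}. For the third, a diagram of spaces $X\colon J\to\Spc$ gives a cofiber sequence
\[
\colim_J\widetilde\Sph[X(j)]\to\widetilde\Sph[\colim_JX]\to\widetilde\Sph[J].
\]
So the spaces $X$ with $\widetilde\Sph[X]\in\mathcal T(\F)$ are stable under $\F$-colimits. They include the point, and hence include $|C|$ whenever $C\in\ol\F$.

Conversely, assume the three conditions, and choose a cofinal $p\colon K\to C$ with $K$ finite. Then $1\simeq\colim\rho p$ is compact, so \eqref{prop:section} gives a map $s\colon1\to Y$ with $Y\in A$. Let $\mathcal R\subseteq\Fun(C^\op,\mathrm{Sp})$ be the triangulated subcategory generated by the cofibers of the maps $\Sph[u]$, for $u$ a morphism of $A$. By the finiteness criterion \eqref{prop:wall}, to prove $1\in A$ it suffices to show that the cofiber of $\Sph[s]$ lies in $\mathcal R$.

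The map $s$ corresponds to a natural transformation from $\rho p$ to the constant diagram at $Y$. Taking colimits factors $s$ as
\[
1\xrightarrow{\ t\ }|K|\otimes Y\xrightarrow{\ q\ }Y.
\]
The components of the transformation are morphisms of $A$. So the cofiber of $\Sph[t]$ is a finite colimit of objects of $\mathcal R$, and lies in $\mathcal R$.

Since $|K|\simeq|C|$, the fiber of $\Sph[q]$ is $\widetilde\Sph[C]\otimes\Sph[Y]$. The spectra $E$ with $E\otimes\Sph[Y]\in\mathcal R$ form a triangulated subcategory. It contains $\widetilde\Sph[J]$ for each $J\in\F$, because $|J|\otimes Y\to Y$ is a morphism of $A$. Hence it contains $\widetilde\Sph[C]$. The cofibers of $\Sph[t]$ and $\Sph[q]$ thus both lie in $\mathcal R$, and so does that of their composite.
\end{proof}

For posets and thick closures, the hypothesis on $\Lambda$ can be removed.

\begin{cor}\label{cor:posets}
Let $\F$ be any class of finite posets. If every component of every member has a greatest element, then $\F^\natural$ is the thick closure of one of the four subsets of $\{\varnothing,2\}$. Otherwise, $C\in\F^\natural$ if and only if $1\in\Psh(C)$ is compact and $|C|$ is $\F$-acyclic.
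\end{cor}
\begin{proof}
In the first case there are cofinal functors in both directions between each member and its finite set of components. In the second case some component is not in $\Jep$, so $\Lambda\in\F^\natural$ by \eqref{lemma:build}(2). Apply \eqref{thm:finite}(1) to $\F\cup\{\Lambda\}$.
\end{proof}

\section{Regular closures of infinite shapes}\label{sec:infinite}

\begin{lemma}\label{lemma:idem}
Let $\mathcal L$ be a regular class which contains the finite $\infty$-categories and has $\sigma(\mathcal L)>\omega$. Then $\mathcal L$ is thick.
\end{lemma}
\begin{proof}
Let $A=\Psh^{\mathcal L}(C)$, and let $A'$ consist of the presheaves $X$ with $S^1\otimes X\in A$. Each such $X$ is a retract of an object of $A$. Conversely, suppose given $i\colon X\to Y$ and $r\colon Y\to X$ with $ri\simeq\id$ and $Y\in A$. The coequalizers of $(\id,ri)$ and of $(\id,ir)$ agree. Indeed, a map from either one to $Z$ amounts to maps $x\colon X\to Z$ and $y\colon Y\to Z$ with homotopies $yi\simeq x$ and $xr\simeq y$. The first coequalizer is $S^1\otimes X$, and the second lies in $A$.

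Thus $A'$ is the closure of $A$ under retracts, and we must show that $A'=A$. As $S^1\otimes-$ preserves colimits, $A'$ is stable under $\mathcal L$-colimits, and so under $\mathcal L^\natural$-colimits. By \eqref{lemma:build}(3) these include countable coproducts.

Fix $X\in A'$, and let $\mathcal Z$ consist of the spaces $M$ with $M\otimes X\in A$. It is stable under pushouts and contains $S^1$ and $S^1\times\mathbb N$. So it contains the pushout $V$ of
\[
S^1\xleftarrow{\ \mathrm{const}\ }S^1\times\mathbb N\xrightarrow{\ \mathrm{const}\times\id\ }S^1\times\mathbb N.
\]
This $V$ is a wedge of countably many copies of $S^1\vee S^2$, so $V\vee V\simeq V$. The pushout of the two collapse maps $V\leftarrow V\vee V\to V$ is contractible. Hence $*\in\mathcal Z$, which says that $X\in A$.
\end{proof}

\begin{prop}\label{prop:contractible}
Suppose that $\Lambda\in\ol\F$ and $\sigma(\F)\ge\lambda>\omega$. Then the coslices of every $\Psh^\F(C)$ have $\lambda$-small colimits, $\ol\F$ is thick, and $\ol\F$ contains every weakly contractible $\lambda$-small $\infty$-category.
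\end{prop}
\begin{proof}
Let $\mathcal L$ be the regular class of shapes under which $A_{a/}\subseteq\Psh(C)_{a/}$ is stable, for every $A=\Psh^\F(C)$ and every $a\in A$. It contains $\varnothing$. It also contains $\ol\F$, because the colimit of a $J$-diagram $X$ under $a$ is the pushout
\[
a\amalg_{|J|\otimes a}\colim_JX.
\]
So $\mathcal L$ contains the finite $\infty$-categories, and it is thick by \eqref{lemma:idem}. By \eqref{lemma:build}(3) and \eqref{regular}(6), it contains all $\lambda$-small $\infty$-categories. This is the first claim.

Let $X\xrightarrow{i}Y\xrightarrow{r}X$ be a retraction with $Y\in A$. In $\Psh(C)_{Y/}$, the object $r$ is a retract of the object $ir$. Since $\mathcal L$ is thick, $X\in A$. So $\ol\F$ is thick.

For the last claim we may replace $\F$ by a set, consisting of $\Lambda$ and one member outside $\Bd_\kappa$ for each $\kappa<\lambda$. If $C$ is $\lambda$-small, then $1\in\Psh(C)$ is $\lambda$-compact. Now apply \eqref{prop:section} with $\G$ empty, and then \eqref{lemma:cocone}.
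\end{proof}

A class of $\lambda$-small $\infty$-categories always has $\sigma\le\lambda$. When equality holds, we can calculate its closure.

\begin{thm}\label{thm:infinite}
Let $\lambda$ be uncountable. Let $\F$ be a class of $\lambda$-small $\infty$-categories with $\Lambda\in\ol\F$ and $\sigma(\F)=\lambda$. Then $C\in\ol\F$ if and only if $1\in\Psh(C)$ is $\lambda$-compact and $|C|$ is $\F$-acyclic.
\end{thm}
\begin{proof}
Necessity is \eqref{lemma:necessary}. For each $J\in\F$, choose a $\lambda$-small simplicial complex with the homotopy type of $|J|$, and let $P$ be its poset of simplices. This is a $\lambda$-small direct category.

The fibers of $P\to|P|$ are weakly contractible. They are left fibrations over $P$ whose fibers are path spaces of $|P|$. As $\lambda$ is uncountable, they are $\lambda$-small \cite[5.4.1]{Lur09}, so they lie in $\ol\F$ by \eqref{prop:contractible}. The base $|P|\simeq|J|$ also lies in $\ol\F$. Hence $P\in\ol\F$ by \eqref{regular}(5).

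Let $\G$ be the class of these posets, so that $\G$ and $\F$ have the same acyclic spaces. By \eqref{prop:contractible}, $A=\Psh^\F(C)$ satisfies the hypotheses of \eqref{prop:section} and is closed under retracts. So the two conditions imply that $1\in A$.
\end{proof}

\begin{cor}\label{cor:unbounded}
Suppose that $\Lambda\in\ol\F$ and $\sigma(\F)=\infty$. Then $C\in\ol\F$ if and only if $|C|$ is $\F_0$-acyclic for some set $\F_0\subseteq\F$.

In particular, if a thick regular class is contained in none of $\Jep$, $\Am$, or the classes $\Bd_\kappa$, then membership in it depends only on weak homotopy type.
\end{cor}
\begin{proof}
The union of the $\Psh^{\F_0}(C)$ over all sets $\F_0\subseteq\F$ is stable under $\F$-colimits. So necessity follows from \eqref{lemma:necessary}.

Conversely, choose an uncountable $\lambda$ such that $C$ and the members of $\F_0$ are $\lambda$-small. Enlarge $\F_0$ by $\Lambda$ and the ordered sets $\kappa<\lambda$. The resulting class lies in $\ol\F$ by \eqref{prop:contractible}, and \eqref{thm:infinite} applies to it. The last statement follows from \eqref{thm:pushouts}.
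\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Pushouts}\label{ex:pare}
By \eqref{thm:finite}, $\ol{\{\Lambda\}}$ consists of the weakly contractible, cofinally finite $\infty$-categories. So an $\infty$-category with pushouts has all finite weakly contractible colimits, whether or not it is idempotent complete or has an initial object. This is the $\infty$-categorical counterpart of Par\'e's theorem \cite{Par90}.

Similarly, by \eqref{thm:infinite}, pushouts and sequential colimits generate exactly the weakly contractible shapes whose terminal presheaf is $\omega_1$-compact.

\subsection{Finite spectra}
In the setting of \eqref{thm:finite}, the class $\ol\F$ determines $\mathcal T(\F)$. Every triangulated subcategory of finite spectra occurs in this way, since every finite complex is homotopy equivalent to the nerve of a finite poset.

The closure of $\mathcal T(\F)$ under retracts is governed by the thick subcategory theorem \cite{HS98}. By Thomason \cite{Tho97}, the triangulated subcategories with a given retract closure $\mathcal T'$ correspond bijectively to the subgroups of $K_0(\mathcal T')$. So the last condition of \eqref{thm:finite}(2) is a chromatic condition followed by a $K$-theoretic one.

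\subsection{Euler characteristics}
Let $\F=\{\Lambda,J\}$, where $J$ has finite nerve and $|J|$ is a wedge of $m\ge1$ spheres of dimension $n\ge1$. The acyclic spaces are the $(n-1)$-connected ones. By Thomason's theorem, $\mathcal T(\F)$ consists of the finite spectra with Euler characteristic divisible by $m$. Hence
\[
\ol\F=\{\,C\mid C\text{ is cofinally finite, }|C|\text{ is $(n-1)$-connected, }\chi(|C|)\equiv1\bmod m\,\}.
\]
For instance, pushouts and colimits of three parallel arrows do not generate coequalizers in $\infty$-categories, although they do once idempotents split.

\subsection{Monoids}
For a monoid $M$, the category $BM$ lies in $\Am$ exactly when $Mx\cap My\ne\varnothing$ for all $x,y\in M$. By \eqref{thm:dichotomy}, coproducts and homotopy $M$-orbits generate all colimits exactly when this Ore condition fails. It fails for the free monoid on two generators.

\subsection{Retracts matter}
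Let $J=2\star2$ be the four-element poset with $|J|\simeq S^1$. Then $\Lambda\in\{J\}^\natural$ by \eqref{lemma:build}(2). However, $\Lambda\notin\ol{\{J\}}$. Indeed, a $J$-colimit of connected spaces is connected, and its fundamental group surjects onto $\pi_1|J|$. So every $X\in\Psh^{\{J\}}(\Lambda)$ is either representable or has $X_0$ connected with nontrivial fundamental group.

\subsection{Automorphisms matter}
Theorem \eqref{thm:finite} does not extend to all classes of finite $\infty$-categories. Let $C=(\bullet\rightrightarrows\bullet)$, and let $\F$ consist of $\Lambda$ and the $\infty$-groupoid $S^1$. Although $|C|\simeq S^1$, we claim that $C\notin\F^\natural$.

For a presheaf $X$, write $C/X\to C$ for its right fibration. Consider the compact $X$ for which $|C/X|$ is connected and $|C/X|\to|C|$ is nullhomotopic. These include the representables but not $1$. They are closed under retracts and, by van Kampen's theorem, under pushouts.

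For such an $X$, the lifts of $C/X\to C$ to the universal cover of $C$ form a $\mathbb Z$-torsor. The cover is an infinite zigzag, and each lift has finite nonempty image in it. An automorphism of $X$ takes a lift to a translate with the same image, so it fixes the lift. The lift therefore extends over the mapping torus, and the class is stable under $S^1$-colimits.

\subsection{What remains}
We have not classified the maximal regular classes which omit $\Idem$, if there are any. Nor have we calculated closures for classes of mixed size, such as $\{\Lambda,\Delta^\op\}$, whose second member is infinite but lies in $\Bd_\omega$. The regular classes inside $\Jep$ and $\Am$, where pushouts are unavailable, seem to need different methods.

\section{Appendix: A finiteness criterion}\label{sec:appendix}

The following is a form of Lurie's generalized Wall obstruction (see \cite{Ram}), for a subcategory which need not have an initial object.

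\begin{prop}\label{prop:wall}
Let $A\subseteq\Psh(C)$ be a full subcategory which consists of compact objects and is stable under pushouts. Let $\mathcal R\subseteq\Fun(C^\op,\mathrm{Sp})$ be the triangulated subcategory generated by the cofibers of the maps $\Sph[u]$, for $u$ a morphism of $A$. Suppose given $s\colon1\to Y$ with $Y\in A$, such that the cofiber of $\Sph[s]$ lies in $\mathcal R$. Then $1\in A$.
\end{prop}

Call a map of presheaves \textbf{cellular} if it is a finite composite of cobase changes of morphisms of $A$. Cellular maps are closed under composition and cobase change. If the source of a cellular map lies in $A$, then so does its target.

\begin{lemma}\label{lemma:cancel}
Given $f\colon U\to V$ and $g\colon V\to W$, if $f$ and $gf$ are cellular, then so is $g$.
\end{lemma}
\begin{proof}
We first check that the codiagonal of a cellular map is cellular. This holds for morphisms of $A$, since $A$ is stable under pushouts, and it is inherited by cobase changes. For a composite $U\to V\to W$, the codiagonal factors as
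\[
W\amalg_UW\to W\amalg_VW\to W,
\]
where the first map is a cobase change of $V\amalg_UV\to V$. So it is inherited by composites.

Now $g$ factors as $V\to V\amalg_UW\to W$. The first map is a cobase change of $gf$, and the second is a cobase change of the codiagonal of $f$.
\end{proof}

\begin{proof}[Proof of \eqref{prop:wall}]
Let $B$ consist of the pointed presheaves $Z$ for which $1\to Z$ is cellular. By \eqref{lemma:cancel}, every pointed map between objects of $B$ is cellular. So $B$ is stable under finite colimits of pointed presheaves. It contains the cofiber of every morphism of $A$. Since $1$ is a retract of $Y$, it is compact, and so are all objects of $B$.

For compact pointed presheaves $Z$ and $Z'$, we have
\[
\Map(\Sigma^\infty Z,\Sigma^\infty Z')\simeq\colim_n\Map_*(\Sigma^nZ,\Sigma^nZ').
\]
It follows that the objects $\Sigma^{-n}\Sigma^\infty Z$, for $Z\in B$, form a triangulated subcategory. This subcategory contains $\mathcal R$. Pointing $Y$ by $s$, the hypothesis therefore gives $\Sigma^\infty Y\simeq\Sigma^{-n}\Sigma^\infty Z$ for some $Z\in B$. By the same formula, this equivalence is realized after finitely many suspensions. Hence $\Sigma^mY\in B$ for all large $m$, and then $\Sigma^mY\to1$ is cellular by \eqref{lemma:cancel}.

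It remains to find a large $m$ with $\Sigma^mY\in A$. Let $T$ be any pointed presheaf in $A$. The pushout of the two zero maps $T\leftarrow T\to T$ is $T\vee\Sigma T\vee T$, which thus lies in $A$. The pushout of the two maps
\[
T\leftarrow T\vee\Sigma T\vee T\to T
\]
collapsing onto the first and last summands is $\Sigma^2T$. So $\Sigma^2T\in A$, and by induction $\Sigma^mY\in A$ for all even $m$.
\end{proof}

\end{document}
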